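\documentclass[a4paper, 12pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\newtheorem{corollary}[lemma]{{\sc Corollary}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{{\sc Remark}}
\numberwithin{equation}{section}

\def\Gg{{\mathfrak{g}}}
\def\Gh{{\mathfrak{h}}}
\def\Gn{{\mathfrak{n}}}
\def\BC{{\mathbb{C}}}
\def\BR{{\mathbb{R}}}
\def\BZ{{\mathbb{Z}}}
\def\CC{{\mathcal C}}
\def\CF{{\mathcal F}}
\def\CT{{\mathcal T}}
\def\ad{\mathop{\rm ad}\nolimits}
\def\Ht{\mathop{\rm ht}\nolimits}
\def\sgn{\mathop{\rm sgn}\nolimits}
\def\supp{\mathop{\rm supp}\nolimits}
\def\im{{\rm im}}

\begin{document}
\title[Brackets of imaginary root vectors]
{Brackets of imaginary root vectors in an arbitrary Kac-Moody algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
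\begin{abstract}
We determine when two positive imaginary root vectors of a Kac-Moody algebra commute, without assuming that the Cartan matrix is symmetrizable.
In the same generality we prove that the root space of a non-null imaginary root generates a free Lie algebra, and that the multiplicities of the multiples of such a root have a well-defined positive exponential growth rate.
\end{abstract}
\maketitle

\section{Introduction}

The set of imaginary roots of a Kac-Moody algebra $\Gg$ has an explicit description for every generalized Cartan matrix (see Kac \cite[Chapter 5]{K}).
Much less is known about the corresponding root spaces.
We are concerned with a basic question about them, studied by Marquis \cite{M}: when is the bracket of two root vectors non-zero?

Suppose that $\Gg$ is symmetrizable, so that it has an invariant bilinear form $(\;,\;)$.
If $\alpha$ is a positive root with $(\alpha,\alpha)<0$, then $\bigoplus_{k>0}\Gg_{k\alpha}$ is a free Lie algebra by Kac \cite[Corollary 9.12]{K}, and the exponential growth of $\dim\Gg_{k\alpha}$ was studied by Kac and Peterson \cite{KP}.
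Marquis \cite{M} proved that linearly independent vectors $x\in\Gg_\alpha$, $y\in\Gg_\beta$ never commute when $(\alpha,\beta)<0$.
This answers the question for positive imaginary roots.
In the non-symmetrizable case, Chen, Su and Yang \cite{CSY} have recently shown that $\Gg$ is defined by the Serre relations and that its irreducible integrable highest weight modules are unitary.
As far as we know, the question on brackets has remained open in this case.

The difficulty lies in the element $h_x=[x,x^*]$ of the Cartan subalgebra, where $x\in\Gg_\alpha$ and $*$ is the compact anti-involution.
For symmetrizable $\Gg$ it is a multiple of the vector dual to $\alpha$, and the known proofs rest on this fact.
In general its direction varies with $x$ (see Remark \ref{rem:ex}), so there is no single number to play the role of $(\alpha,\beta)$.

Our purpose is to answer the question for all Kac-Moody algebras.
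We prove that linearly independent root vectors for positive imaginary roots $\alpha$, $\beta$ commute if and only if either $\alpha+\beta$ is not a root, or $\alpha$ and $\beta$ are proportional null roots (Theorem \ref{thm:bracket}).
Here a null root is one which is conjugate to an imaginary root of an affine subdiagram.
We also prove that certain sums of imaginary root spaces, among them every single non-null one, generate free Lie algebras (Theorem \ref{thm:free}).
It follows that $k^{-1}\log\dim\Gg_{k\alpha}$ has a positive limit for every non-null positive imaginary root $\alpha$ (Theorem \ref{thm:growth}).
In the other direction we show that the sum of all positive imaginary root spaces is not free when $\Gg$ is hyperbolic of rank two, although no two linearly independent elements of it commute (Theorem \ref{thm:notfree}).
We do not decide whether the whole of $\bigoplus_{k>0}\Gg_{k\alpha}$ is free in the non-symmetrizable case.

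The proof of the first result runs as follows.
We use the unfolding of the Dynkin diagram into a tree, due to \cite{CSY}, to map irreducible integrable highest weight modules to the adjoint module, compatibly with the action of $\Gn^-$.
These maps determine the sign of $\beta(h_x)$ for imaginary $\alpha$ and $\beta$.
If $x$ and $y$ commute in a case not listed above, then $\beta-\alpha$ is a root, and the signs force it to be real.
In that situation we construct a vector of norm zero in a unitary module.
Its image in the adjoint module is visibly non-zero, which is a contradiction.
For the freeness we prove that a contravariant form on a tensor algebra is positive definite, first for very small highest weights and then, by taking tensor powers, for the others.

\section{Kac-Moody algebras}

Let $I$ be a finite set and let $A=(a_{ij})_{i,j\in I}$ be any generalized Cartan matrix.
Take a realization $(\Gh_\BR,\{\alpha_i\},\{h_i\})$ of $A$ over $\BR$, with $\alpha_j(h_i)=a_{ij}$, and put $\Gh=\BC\otimes_\BR\Gh_\BR$.
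Let
\[
\Gg=\Gn^-\oplus\Gh\oplus\Gn^+=\Gh\oplus\bigoplus_{\alpha\in\Delta}\Gg_\alpha
\]
be the complex Kac-Moody algebra of \cite[Section 1.3]{K}, with Chevalley generators $e_i$, $f_i$.
By definition every non-zero ideal of $\Gg$ meets $\Gh$.
(By \cite{CSY} it is also the algebra defined by the Serre relations, but we will not need this.)

Let $W$ be the Weyl group, with simple reflections $s_i$.
Put $Q^+=\sum_i\BZ_{\geq0}\alpha_i$, $\Delta^+=\Delta\cap Q^+$ and $m_\alpha=\dim\Gg_\alpha$.
For $\alpha=\sum_in_i\alpha_i$ we write $\Ht\alpha=\sum_in_i$ and $\supp\alpha=\{i\mid n_i\neq0\}$.
Subsets of $I$ are regarded as subdiagrams of the Dynkin diagram.
The support of a root is connected, and the set of positive imaginary roots is
\begin{equation}
\label{eq:K}
\Delta^+_\im=WK,
\end{equation}
where $K$ consists of the non-zero $\alpha\in Q^+$ with connected support such that $\alpha(h_i)\leq0$ for all $i$ (see \cite[Lemma 1.6, Theorem 5.4]{K}).
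Hence $\Delta^+_\im$ is stable under multiplication by positive integers.
A root which is a sum of elements of $\Delta^+_\im$ is imaginary, because its $W$-orbit lies in $Q^+$.
In particular
\[
\Gn_\im=\bigoplus_{\alpha\in\Delta_\im^+}\Gg_\alpha
\]
is a subalgebra.

For a connected subset $J$ of $I$ the following hold (see \cite[Theorems 4.3 and 5.6]{K}).
\begin{itemize}
\item[(a)]
If $J$ is of finite type, then it contains the support of no imaginary root.
Otherwise it is the support of an element of $K$.
\item[(b)]
If $J$ is of affine type, then the imaginary roots supported in $J$ are the non-zero integral multiples of one root $\delta_J$.
We have $\supp\delta_J=J$ and $\delta_J(h_j)=0$ for $j\in J$.
\item[(c)]
Suppose that $J$ is not of finite type, and that $\xi\in Q^+$ has support $J$ and satisfies $\xi(h_j)\geq0$ for all $j\in J$.
Then $J$ is of affine type and $\xi(h_j)=0$ for all $j\in J$.
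\end{itemize}
We call $\alpha\in\Delta^+_\im$ {\it null} if it is $W$-conjugate to a multiple of some $\delta_J$.
We say that $\alpha,\beta\in\Delta^+_\im$ are {\it linked} if $\alpha+\beta\in\Delta$ and they are not proportional null roots.
This relation is symmetric and $W$-invariant, and $\alpha$ is linked with itself exactly when it is not null.

Let $*$ be the conjugate-linear anti-involution of $U(\Gg)$ which fixes $\Gh_\BR$ pointwise and exchanges $e_i$ and $f_i$.
Thus $[x,y]^*=[y^*,x^*]$ for $x,y\in\Gg$.
For $\alpha\in\Delta$ and $x\in\Gg_\alpha$ we define the {\it coroot} of $x$ by
\begin{equation}
\label{eq:hx}
h_x=[x,x^*]\in\sum_{i\in\supp\alpha}\BR h_i.
\end{equation}
The automorphism
\[
e^{\ad f_i}e^{-\ad e_i}e^{\ad f_i}=e^{-\ad e_i}e^{\ad f_i}e^{-\ad e_i}
\]
of $\Gg$ lifts $s_i$ (see \cite[Lemma 3.8]{K}), and the equality of the two expressions says that it commutes with $*$.
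Therefore each $w\in W$ lifts to an automorphism $\dot w$ satisfying
\begin{equation}
\label{eq:W}
\dot w\Gg_\alpha=\Gg_{w\alpha},\qquad (\dot wx)^*=\dot w(x^*),\qquad h_{\dot wx}=wh_x.
\end{equation}
In particular, if $\alpha$ is real and $x\neq0$, then $h_x$ is a positive multiple of the usual coroot $\alpha^\vee$.

For $\lambda\in\Gh_\BR^*$ let $M(\lambda)$ be the Verma module and $L(\lambda)$ its irreducible quotient.
The highest weight vector of either is written $v_\lambda$.
There is a unique Hermitian form on $M(\lambda)$, linear in the first variable, such that
\[
\langle v_\lambda,v_\lambda\rangle=1,\qquad
\langle uv,v'\rangle=\langle v,u^*v'\rangle\quad(u\in U(\Gg)).
\]
It is called the contravariant form, and its radical is the kernel of $M(\lambda)\to L(\lambda)$.
Put
\[
P^+=\{\lambda\in\Gh_\BR^*\mid\lambda(h_i)\in\BZ_{\geq0}\;(i\in I)\}.
\]
For $\lambda\in P^+$ the module $L(\lambda)$ is integrable, so its set of weights is $W$-invariant (see \cite[Section 10.1]{K}).
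Finally we fix $\varpi_i\in P^+$ and $d_i\in\Gh_\BR$ with
\[
\varpi_i(h_j)=\alpha_j(d_i)=\delta_{ij}\qquad(i,j\in I).
\]

\section{Unfolding}

The construction below and Lemma \ref{lem:unitary} are due to Chen, Su and Yang \cite[Sections 3 and 4]{CSY}.
We include the short proof in the form in which we use it.

Choose a forest $T$ and a surjection $\pi$ from its set of vertices, also denoted $T$, onto $I$, with the following property: a vertex in $\pi^{-1}(j)$ has no neighbor in $\pi^{-1}(j)$, and has exactly $-a_{ij}$ neighbors in $\pi^{-1}(i)$ for each $i\neq j$.
Such a forest is obtained by starting with one vertex for each $i\in I$ and repeatedly attaching the missing neighbors as new vertices.
This is possible because $a_{ij}\ne0$ implies $a_{ji}\neq0$.
Put $\tilde a_{tt}=2$, and for $s\neq t$ put $\tilde a_{st}=-1$ or $0$ according as $s$, $t$ are adjacent or not.
Then
\begin{equation}
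\label{eq:fold}
\sum_{\pi(s)=i}\tilde a_{st}=a_{i,\pi(t)}\qquad(i\in I,\ t\in T).
\end{equation}

Let $\tilde\Gg$ be the Lie algebra with generators $E_t,F_t,H_t$ $(t\in T)$ and the Chevalley-Serre relations for $(\tilde a_{st})$, and let $\tilde\Gn^-$ be the subalgebra generated by the $F_t$.
For a finitely supported function $\mu:T\to\BZ_{\geq0}$ let $V(\mu)$ be the $\tilde\Gg$-module generated by a vector $\tilde v_\mu$ with the relations
\[
E_t\tilde v_\mu=0,\qquad H_t\tilde v_\mu=\mu(t)\tilde v_\mu,\qquad F_t^{\mu(t)+1}\tilde v_\mu=0\qquad(t\in T).
\]
These objects are the direct limits of the corresponding ones for the finite subsets of $T$ containing the support of $\mu$.
The Cartan matrices of those subsets are symmetric.
Hence, by \cite[Theorem 9.11, Corollary 10.4, Theorem 11.7]{K}, the module $V(\mu)$ has a positive definite Hermitian form for which $\tilde v_\mu$ has norm $1$ and $E_t$ is adjoint to $F_t$.
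Moreover,
\begin{equation}
\label{eq:pres}
V(\mu)\cong U(\tilde\Gn^-)\Big/\sum_{t\in T}U(\tilde\Gn^-)F_t^{\mu(t)+1}
\end{equation}
as an $\tilde\Gn^-$-module.

A vector $F_{t_1}\cdots F_{t_n}\tilde v_\mu$ is killed by $E_t$, $F_t$, $H_t$ if $\mu(t)=0$ and $t$ is neither equal nor adjacent to any $t_k$.
So the operators
\[
\hat e_i=\sum_{\pi(t)=i}E_t,\qquad
\hat f_i=\sum_{\pi(t)=i}F_t,\qquad
\hat h_i=\sum_{\pi(t)=i}H_t
\]
are defined on $V(\mu)$, and \eqref{eq:fold} gives
\begin{equation}
\label{eq:Chev}
[\hat e_i,\hat f_j]=\delta_{ij}\hat h_i,\qquad[\hat h_i,\hat f_j]=-a_{ij}\hat f_j.
\end{equation}
Let $\CF$ be the free associative algebra on the symbols $f_i$ $(i\in I)$.
It acts on $\Gg$-modules through the surjection $\CF\to U(\Gn^-)$.
For $p\in\CF$ we write $\hat p$ for the operator obtained by substituting $\hat f_i$ for $f_i$.
We say that $\mu$ {\it lifts} $\lambda\in P^+$ if $\sum_{\pi(t)=i}\mu(t)=\lambda(h_i)$ for all $i$.

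\begin{lemma}
\label{lem:unitary}
Let $\lambda\in P^+$.
The contravariant form on $L(\lambda)$ is positive definite.
If $\mu$ lifts $\lambda$ and $p\in\CF$, then $pv_\lambda=0$ in $L(\lambda)$ if and only if $\hat p\tilde v_\mu=0$.
\end{lemma}
\begin{proof}
We have $\hat e_i\tilde v_\mu=0$ and $\hat h_i\tilde v_\mu=\lambda(h_i)\tilde v_\mu$, and $\hat e_i$ is adjoint to $\hat f_i$.
These rules and \eqref{eq:Chev} determine $\langle\hat p\tilde v_\mu,\hat q\tilde v_\mu\rangle$ for all $p,q\in\CF$, and the same rules hold for $e_i,f_i,h_i$ and $v_\lambda$.
Thus
\[
\langle pv_\lambda,qv_\lambda\rangle=\langle\hat p\tilde v_\mu,\hat q\tilde v_\mu\rangle.
\]
The form on $L(\lambda)$ is therefore positive semi-definite.
Being non-degenerate, it is positive definite.
The last assertion follows by taking $q=p$.
\end{proof}

The next statement is our substitute for the invariant bilinear form.

\begin{proposition}
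\label{prop:adj}
Let $\lambda\in P^+$ and $i\in I$ satisfy $\lambda(h_i)>0$.
If $p\in U(\Gn^-)$ and $pv_\lambda=0$ in $L(\lambda)$, then $\ad(p)d_i=0$ in $\Gg$.
\end{proposition}
\begin{proof}
Lift $p$ to $\CF$.
It has no constant term, so $p=\sum_jp_jf_j$ with $p_j\in\CF$.
Since $[f_j,d_i]=\delta_{ij}f_i$, the element $\ad(p)d_i$ is the image in $\Gn^-$ of the Lie polynomial
\[
z=\ad(p_i)f_i\in\CF.
\]

Fix $t\in\pi^{-1}(i)$.
As $\lambda(h_i)>0$, there is a lift $\mu$ of $\lambda$ with $\mu(t)>0$.
Form the semidirect product $\tilde\Gn^-\oplus\BC D_t$, in which $[F_s,D_t]=\delta_{st}F_t$.
Each of its elements commutes with almost all $F_s$.
So for $q\in\CF$ we obtain an operator $\ad(\hat q)$ on it by substituting $\sum_{\pi(s)=j}\ad F_s$ for $f_j$.
We have $(\ad F_s)^{\mu(s)+1}D_t=0$ for every $s\in T$.
By \eqref{eq:pres} there is a homomorphism of $\tilde\Gn^-$-modules
\[
V(\mu)\to\tilde\Gn^-\oplus\BC D_t,\qquad\tilde v_\mu\mapsto D_t.
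\]
Lemma \ref{lem:unitary} gives $\hat p\tilde v_\mu=0$, and hence
\begin{equation}
\label{eq:zero}
\ad(\hat p_i)F_t=\ad(\hat p)D_t=0.
\end{equation}
This is an identity in $\tilde\Gn^-$, valid for every $t\in\pi^{-1}(i)$.

Now let $\lambda'\in P^+$ be arbitrary, with a lift $\mu'$.
Expanding the iterated commutators, write $\ad(p_i)X=\sum_kq_kXq'_k$ for an indeterminate $X$, where $q_k,q_k'\in\CF$.
For $v\in V(\mu')$ we get from \eqref{eq:zero} that
\[
\hat zv=\sum_{\pi(t)=i}\sum_k\hat q_kF_t\hat q'_kv
=\sum_{\pi(t)=i}\bigl(\ad(\hat p_i)F_t\bigr)v=0,
\]
all sums having only finitely many non-zero terms.
Applying Lemma \ref{lem:unitary} to $zq$ for $q\in\CF$, we see that $z$ annihilates $L(\lambda')$.
The elements of $\Gg$ which annihilate $L(\lambda')$ for all $\lambda'\in P^+$ form an ideal.
It meets $\Gh$ trivially because $P^+$ spans $\Gh^*$, and so it is zero.
Therefore $\ad(p)d_i=0$.
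\end{proof}

\section{Coroots of root vectors}

It is shown in \cite[Corollary 5.2]{CSY} that for a non-zero positive root vector the coefficients in \eqref{eq:hx} are non-negative and not all zero.
We need to know that none of them vanishes.

\begin{lemma}
\label{lem:pos}
For $\alpha\in\Delta^+$ and $0\neq x\in\Gg_\alpha$ we have
\[
h_x\in\sum_{i\in\supp\alpha}\BR_{>0}h_i.
\]
\end{lemma}
\begin{proof}
The coefficient of $h_i$ in $h_x$ is $\varpi_i(h_x)=\|x^*v_{\varpi_i}\|^2\geq0$, the norm being taken in $L(\varpi_i)$.
If it is zero, then $x^*v_{\varpi_i}=0$, and Proposition \ref{prop:adj} gives $\alpha(d_i)x^*=[x^*,d_i]=0$.
This means that $i\notin\supp\alpha$.
\end{proof}

\begin{remark}
\label{rem:ex}
Let $I=\{1,2,3\}$, let $a_{31}=-2$, and let the other off-diagonal entries of $A$ be $-1$.
The vectors $x=[e_1,[e_2,e_3]]$ and $x'=[e_2,[e_3,e_1]]$ lie in the same root space, but their coroots
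\[
h_x=3h_1+2h_2+2h_3,\qquad h_{x'}=4h_1+3h_2+2h_3
\]
are not proportional.
\end{remark}

\begin{proposition}
\label{prop:sign}
Let $\alpha,\beta\in\Delta^+_\im$ and $0\neq x\in\Gg_\alpha$.
Then $\beta(h_x)\leq0$, and the inequality is strict if and only if $\alpha$ and $\beta$ are linked.
\end{proposition}
\begin{proof}
By \eqref{eq:W} we may apply any element of $W$ to the triple $(\alpha,\beta,x)$.
Assume first that $\beta\in K$, and put $J=\supp\alpha$.
By Lemma \ref{lem:pos} we have $\beta(h_x)\leq0$, with equality only if $\beta(h_j)=0$ for all $j\in J$.

Suppose that equality holds and that $\alpha+\beta\in\Delta$.
A vertex $j$ outside $\supp\beta$ and adjacent to it satisfies $\beta(h_j)<0$, so it is not in $J$.
Since $J\cup\supp\beta$ is connected, we get $J\subset\supp\beta$.
Write $\beta=\xi+\eta$ with $\xi,\eta\in Q^+$, $\supp\xi=J$ and $J\cap\supp\eta=\emptyset$.
Then $\xi(h_j)=-\eta(h_j)\geq0$ for $j\in J$.
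By (a) and (c) of Section 2, $J$ is of affine type and $\eta(h_j)=0$ for $j\in J$.
As $\supp\beta$ is connected, this forces $\eta=0$.
By (b) both $\alpha$ and $\beta$ are multiples of $\delta_J$.
Thus equality implies that $\alpha$ and $\beta$ are not linked.

Conversely, suppose that they are not linked; we no longer assume $\beta\in K$.
If they are proportional null roots, we may take them to be multiples of some $\delta_J$, and then $\beta(h_x)=0$ by (b).
If $\alpha+\beta\notin\Delta$, we may assume that $\alpha+\beta$ has minimal height in its $W$-orbit, which lies in $Q^+$.
Then $(\alpha+\beta)(h_i)\leq0$ for all $i$, so $\supp(\alpha+\beta)$ is disconnected by \eqref{eq:K}.
The connected sets $\supp\alpha$ and $\supp\beta$ are therefore disjoint and not adjacent, and again $\beta(h_x)=0$.
\end{proof}

\begin{lemma}
\label{lem:linked}
Let $\alpha,\beta\in\Delta^+_\im$ be linked.
Suppose that $\alpha',\beta'$ are roots such that $\alpha'-\alpha$ and $\beta'-\beta$ are (possibly empty) sums of positive imaginary roots.
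Then $\alpha'$ and $\beta'$ are linked positive imaginary roots.
\end{lemma}
\begin{proof}
We noted in Section 2 that $\alpha',\beta'\in\Delta^+_\im$.
For $0\ne x\in\Gg_\alpha$, Proposition \ref{prop:sign} gives $\beta'(h_x)\leq\beta(h_x)<0$.
So $\alpha$ and $\beta'$ are linked.
Now repeat the argument with the pair $(\beta',\alpha)$ in place of $(\alpha,\beta)$.
\end{proof}

\section{Main results}

\begin{proposition}
\label{prop:main}
Let $\alpha,\beta\in\Delta^+_\im$ be linked, and let $x\in\Gg_\alpha$, $y\in\Gg_\beta$ be linearly independent.
Then $[x,y]\neq0$.
\end{proposition}
\begin{proof}
Suppose that $[x,y]=0$.
Put
\[
a=-\beta(h_x),\qquad b=-\alpha(h_y),\qquad\gamma=\beta-\alpha,\qquad u=[x^*,y].
\]
Then $u^*=[y^*,x]$, and $a,b>0$ by Proposition \ref{prop:sign}.
The Jacobi identity gives $[u,x]=[[x^*,x],y]$ and $[u^*,y]=[[y^*,y],x]$, that is,
\begin{equation}
\label{eq:u}
[u,x]=ay,\qquad[u^*,y]=bx.
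\end{equation}
Hence $u\neq0$.
Also $u\notin\Gh$, since $x$ and $y$ are independent.
So $\gamma$ is a root and $u\in\Gg_\gamma$.
Applying $*$ to \eqref{eq:u} we get
\begin{equation}
\label{eq:ustar}
[x^*,u^*]=ay^*,\qquad[u,y^*]=-bx^*.
\end{equation}
It follows that
\[
h_u=[u,[y^*,x]]=[[u,y^*],x]+[y^*,[u,x]]=bh_x-ah_y,
\]
and therefore
\begin{equation}
\label{eq:key}
\alpha(h_u)=b\,\alpha(h_x)+ab=-b\,\gamma(h_x).
\end{equation}
Note that exchanging $x$ and $y$ replaces $\gamma$ by $-\gamma$.

Assume that $\gamma$ is imaginary.
We may take it to be positive.
Both $\alpha(h_u)$ and $\gamma(h_x)$ are non-positive by Proposition \ref{prop:sign}, so both vanish by \eqref{eq:key}.
Thus $\alpha$ and $\gamma$ are not linked.
Their sum $\beta$ is a root, so they are proportional null roots.
Then the same is true of $\alpha$ and $\beta$, contrary to the hypothesis.

Hence $\gamma$ is real.
Write $h_u=c\gamma^\vee$ with $c>0$, and put $n=-\alpha(\gamma^\vee)\in\BZ$.
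Exchanging $x$ and $y$ replaces $n$ by $\beta(\gamma^\vee)=2-n$, so we may assume $n\geq1$.
By \eqref{eq:key} we have $\gamma(h_x)=cn/b$.
We claim that
\begin{equation}
\label{eq:abcn}
ab=cn.
\end{equation}
Put $z=[x^*,u]$.
Then $[z,y]=0$, because its weight $2\gamma$ is not a root, and
\[
[z,x]=-[h_x,u]+[x^*,[u,x]]=(a-cn/b)u.
\]
Consequently
\[
0=[z,[x,y]]=(a-cn/b)[u,y].
\]
If $[u,y]\neq0$, this proves \eqref{eq:abcn}.
If $[u,y]=0$, then \eqref{eq:u} gives
\[
ab\,y=[u,[u^*,y]]=[h_u,y]=c(2-n)y.
\]
So $2-n>0$, whence $n=1$, and \eqref{eq:abcn} holds in this case too.

By \eqref{eq:K} and \eqref{eq:W} we may assume that $\alpha\in K$; this does not change $a,b,c,n$.
Then $\lambda=-\alpha$ belongs to $P^+$.
Since $\lambda(h_u)=cn>0$, Lemma \ref{lem:pos} shows that $\gamma$ is positive and that $\lambda(h_i)>0$ for some $i\in\supp\gamma$.
We compute in $L(\lambda)$, writing $v=v_\lambda$.
All weights of $L(\lambda)$ lie in $-\alpha-Q^+$.
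So $\gamma$ is not a weight, and neither is its $W$-conjugate $-\gamma$.
Therefore the vector $xu^*v$, which has weight $-\gamma$, is zero.
Using $\|u^*v\|^2=\lambda(h_u)=cn$ and $\lambda-\gamma=-\beta$, we obtain
\begin{align*}
\|x^*u^*v\|^2&=\langle h_xu^*v,u^*v\rangle=acn,\\
\langle x^*u^*v,y^*v\rangle&=\langle u^*v,[x,y^*]v\rangle=-cn,\\
\|y^*v\|^2&=\lambda(h_y)=b.
\end{align*}
Put $p=x^*u^*+ay^*\in U(\Gn^-)$.
By \eqref{eq:abcn},
\[
\|pv\|^2=acn-2acn+a^2b=0.
\]
Hence $pv=0$ by Lemma \ref{lem:unitary}, and $\ad(p)d_i=0$ by Proposition \ref{prop:adj}.
On the other hand, \eqref{eq:ustar} gives
\[
\ad(p)d_i=\gamma(d_i)[x^*,u^*]+a\beta(d_i)y^*=a\bigl(\gamma(d_i)+\beta(d_i)\bigr)y^*.
\]
This is non-zero, because $\gamma(d_i)>0$ and $\beta(d_i)\geq0$.
We have reached a contradiction.
\end{proof}

If $\alpha,\beta\in\Delta^+_\im$ are not linked, then $[\Gg_\alpha,\Gg_\beta]=0$.
This is clear when $\alpha+\beta\notin\Delta$.
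For proportional null roots it reduces to the commutativity of the positive imaginary root vectors in an affine algebra (see \cite[Corollary 9.12]{K}).
So the following is proved.

\begin{theorem}
\label{thm:bracket}
Let $\Gg$ be any Kac-Moody algebra.
Let $\alpha,\beta\in\Delta^+_\im$, and let $x\in\Gg_\alpha$, $y\in\Gg_\beta$ be linearly independent.
Then $[x,y]=0$ if and only if either $\alpha+\beta\notin\Delta$, or $\alpha$ and $\beta$ are proportional null roots.
\end{theorem}

There is also a version for arbitrary roots.

\begin{theorem}
\label{thm:all}
Let $\alpha,\beta\in\Delta$, and let $x\in\Gg_\alpha$, $y\in\Gg_\beta$ be linearly independent.
If $\beta(h_x)<0$ and $\alpha(h_y)<0$, then $[x,y]\neq0$.
\end{theorem}
\begin{proof}
If $\alpha$ is real, then $x$ and $x^*$ generate a copy of $\mathfrak{sl}_2$ acting locally finitely on $\Gg$.
The vector $y$ has negative weight $\beta(\alpha^\vee)$ for it, so $[x,y]\ne0$.
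The same applies if $\beta$ is real.
If both roots are imaginary, they have the same sign by Proposition \ref{prop:sign}.
Replacing $x,y$ by $x^*,y^*$ if necessary, we may assume that they are positive.
They are then linked, and Proposition \ref{prop:main} applies.
\end{proof}

For symmetrizable $\Gg$ each of the two inequalities means $(\alpha,\beta)<0$, and Theorems \ref{thm:all} and \ref{thm:bracket} are the main theorem of Marquis \cite{M} and its first corollary.
The symmetrizable case of (i) and (ii) below is also covered by \cite{M}.

\begin{corollary}
\label{cor:structure}
\begin{itemize}
\item[(i)]
If $x,y\in\Gn_\im$ are root vectors and $[x,y]\neq0$, then $(\ad x)^ky\neq0$ for all $k\geq0$.
\item[(ii)]
A solvable subalgebra of $\Gn_\im$ which is spanned by root vectors is abelian.
\item[(iii)]
Suppose that $A$ is indecomposable of indefinite type and that all its proper connected subdiagrams are of finite type.
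Then two elements of $\Gn_\im$ commute only if they are linearly dependent.
\end{itemize}
\end{corollary}
\begin{proof}
Let $x\in\Gg_\alpha$ and $y\in\Gg_\beta$ be as in (i), so that $\alpha$ and $\beta$ are linked.
If $k\geq1$ and $\beta+k\alpha$ is a root, then it is linked with $\alpha$ by Lemma \ref{lem:linked}, and different from $\alpha$.
So (i) follows from Proposition \ref{prop:main} by induction.
Likewise $\alpha+\beta$ and $2\alpha+\beta$ are linked, so $[x,y]$ and $[x,[x,y]]$ do not commute.
Thus the derived algebra of a non-abelian subalgebra of $\Gn_\im$ spanned by root vectors is again such a subalgebra.
This gives (ii).

In case (iii) every imaginary root has support $I$ by (a), and every $\beta\in K$ satisfies $\beta(h_i)<0$ for some $i$ by (c).
Hence any two positive imaginary roots are linked, by Lemma \ref{lem:pos} and Proposition \ref{prop:sign}.
Order $Q^+$ lexicographically.
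A two-dimensional subspace of $\Gn_\im$ has a basis whose two leading homogeneous components are linearly independent.
The bracket of these components is non-zero, so the subspace is not abelian.
\end{proof}

We turn to free subalgebras.

\begin{theorem}
\label{thm:free}
Let $\Sigma$ be a non-empty finite subset of $\Delta^+_\im$ such that any $\alpha,\beta\in\Sigma$, equal or not, are linked and satisfy $\alpha-\beta\notin\Delta$.
Then the subalgebra generated by $V=\bigoplus_{\alpha\in\Sigma}\Gg_\alpha$ is the free Lie algebra on $V$.
In particular, $\Gg_\alpha$ freely generates a free Lie algebra for every non-null $\alpha\in\Delta^+_\im$.
\end{theorem}
\begin{proof}
Put $V^-=\bigoplus_{\alpha\in\Sigma}\Gg_{-\alpha}$, and let $\CT=\bigoplus_{n\geq0}\CT_n$ be the tensor algebra of $V^-$.
It contains the free Lie algebra on $V^-$.
In view of the anti-involution $*$, it is enough to prove that the natural map $\CT\to U(\Gn^-)$ is injective.

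For $\lambda\in\Gh^*_\BR$ define a Hermitian form on $\CT$ by $S_\lambda(p,q)=\langle pv_\lambda,qv_\lambda\rangle$, computed in $M(\lambda)$.
By hypothesis $[V,V^-]\subset\Gh$.
Hence for $x\in V$, $\beta_k\in\Sigma$ and $y_k\in\Gg_{-\beta_k}$ we have
\begin{equation}
\label{eq:remove}
xy_1\cdots y_nv_\lambda=
\sum_{k=1}^n\Bigl(\lambda-\sum_{l>k}\beta_l\Bigr)([x,y_k])\;
y_1\cdots y_{k-1}y_{k+1}\cdots y_nv_\lambda.
\end{equation}
In particular the spaces $\CT_n$ are mutually orthogonal, and $S_\lambda$ is polynomial in $\lambda$ on each of them.
Let $\CC$ be the set of $\lambda\in\Gh_\BR^*$ such that $\lambda(h_x)>0$ for all $\alpha\in\Sigma$ and $0\neq x\in\Gg_\alpha$.
It is stable under positive scalars, and it contains $-\Sigma$ by Proposition \ref{prop:sign}.
We prove by induction on $n$ that $S_\lambda$ is positive definite on $\CT_n$ for all $\lambda\in\CC$.
This implies the required injectivity.

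The case $n=0$ is trivial, so let $n\geq1$ and $\lambda\in\CC$.
Take $p,q\in\CT_{n-1}$, $y\in\Gg_{-\beta}$ and $y'\in\Gg_{-\beta'}$, where $\beta,\beta'\in\Sigma$.
We claim that, for real $\varepsilon\to0$,
\begin{equation}
\label{eq:first}
S_{\varepsilon\lambda}(py,qy')=\varepsilon\,\lambda([(y')^*,y])\,S_{-\beta}(p,q)+O(\varepsilon^2).
\end{equation}
To see this, take $p$ and $q$ to be monomials in root vectors, and compute $(y')^*q^*py\,v_{\varepsilon\lambda}$ by applying \eqref{eq:remove} $n$ times.
Each application removes one letter of $py$, and contributes a factor divisible by $\varepsilon$ when the letter removed is the rightmost remaining one.
This occurs at the final step, and also at the step which removes $y$.
So the terms in which $y$ is not removed last are $O(\varepsilon^2)$.
The other terms add up to $\varepsilon\lambda([(y')^*,y])S_{\varepsilon\lambda-\beta}(p,q)$, and \eqref{eq:first} follows.

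Since $[(y')^*,y]=0$ for $\beta\neq\beta'$, the coefficient of $\varepsilon$ in \eqref{eq:first} is an orthogonal sum of forms on the spaces $\CT_{n-1}\otimes\Gg_{-\beta}$ $(\beta\in\Sigma)$.
Each is a tensor product of two positive definite forms: the first by induction, as $-\beta\in\CC$, and the second because $\lambda\in\CC$.
As $\CT_n$ is finite-dimensional, $S_{\lambda/N}$ is positive definite on $\CT_n$ for a large integer $N$.
By induction it is then positive definite on $\CT_{\leq n}=\bigoplus_{m\leq n}\CT_m$.

Let $\Delta_N:\CT\to\CT^{\otimes N}$ be the iterated coproduct for which $V^-$ is primitive.
It is injective and maps $\CT_n$ into $(\CT_{\leq n})^{\otimes N}$.
The homomorphism $M(\lambda)\to M(\lambda/N)^{\otimes N}$ sending $v_\lambda$ to $v_{\lambda/N}^{\otimes N}$ preserves the contravariant forms, by the uniqueness of the form on $M(\lambda)$.
Therefore
\[
S_\lambda(p,p)=S_{\lambda/N}^{\otimes N}(\Delta_Np,\Delta_Np)>0\qquad(0\neq p\in\CT_n),
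\]
which completes the induction.
\end{proof}

\begin{remark}
The passage from $\lambda/N$ to $\lambda$ is the standard argument, going back to Schoenberg, by which positivity to first order gives a positive definite convolution semigroup.
For symmetrizable $\Gg$, Theorem \ref{thm:free} follows from \cite[Corollary 9.12]{K} when $\Sigma$ has one element, and from the theory of generalized Kac-Moody algebras in general (see Jurisich \cite{J}).
\end{remark}

The condition $\alpha-\beta\notin\Delta$ holds automatically when $\Ht\alpha=\Ht\beta$.
This leads to the following estimates for root multiplicities.

\begin{theorem}
\label{thm:growth}
Let $\alpha,\beta\in\Delta^+_\im$.
\begin{itemize}
\item[(i)]
If $\alpha$ and $\beta$ are linked and distinct, then $m_{\alpha+\beta}\geq m_\alpha+m_\beta-1$.
\item[(ii)]
If $\alpha$ is not null, then the limit
\[
\psi(\alpha)=\lim_{k\to\infty}\frac1k\log m_{k\alpha}
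\]
exists.
We have $0<\psi(\alpha)<\infty$, and $m_{k\alpha}\leq e^{k\psi(\alpha)}$ for all $k\geq1$.
\item[(iii)]
If $\alpha$ and $\beta$ are linked and not null, then $\alpha+\beta$ is not null, and $\psi(\alpha+\beta)\geq\psi(\alpha)+\psi(\beta)$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) We use Hopf's dimension count.
By Proposition \ref{prop:main} the kernel of the bracket $\Gg_\alpha\otimes\Gg_\beta\to\Gg_{\alpha+\beta}$ contains no non-zero decomposable tensor.
Its projectivization thus misses the Segre variety, which has dimension $m_\alpha+m_\beta-2$.
So the kernel has codimension at least $m_\alpha+m_\beta-1$.

(ii) Since $m_{k\alpha}\leq|I|^{k\Ht\alpha}$, the number $\sup_kk^{-1}\log m_{k\alpha}$ is finite.
All positive multiples of $\alpha$ are linked with each other by Lemma \ref{lem:linked}.
Hence the sequence $(m_{k\alpha})_{k\geq2}$ is non-decreasing by (i).
Fix $l\geq1$ and put $m=m_{l\alpha}$.
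By Theorem \ref{thm:free}, $m_{nl\alpha}$ is at least the dimension of the part of degree $n$ of the free Lie algebra on $m$ generators.
If $m\geq2$, this dimension is asymptotic to $m^n/n$ by Witt's formula.
With the monotonicity we get
\[
\liminf_{k\to\infty}\frac1k\log m_{k\alpha}\geq\frac1l\log m_{l\alpha},
\]
and this is trivially true if $m=1$.
So the limit exists and equals the supremum.

For the positivity it remains to find one $k$ with $m_{k\alpha}\geq2$.
We may assume $\alpha\in K$.
Put $J=\supp\alpha$ and $J_0=\{j\in J\mid\alpha(h_j)=0\}$.
If some component of $J_0$ were not of finite type, it would be the support of some $\xi\in K$ by (a).
Then $\alpha+\xi\in K$, so $\alpha$ and $\xi$ would be linked, whereas $\alpha(h_y)=0$ for $y\in\Gg_\xi$.
This contradicts Proposition \ref{prop:sign}.
Hence the group $W_0=\langle s_j\mid j\in J_0\rangle$, which fixes $\alpha$, is finite.

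Choose distinct $i,i'\in J$, and let $\eta$ be either of $\pm(\alpha_i-\alpha_{i'})$.
There is $w\in W_0$ with $(w\eta)(h_j)\leq0$ for all $j\in J_0$.
For large $N$ the element $w(N\alpha+\eta)=N\alpha+w\eta$ has support $J$ and lies in $K$, so $N\alpha+\eta\in\Delta^+_\im$.
Fix $0\ne x\in\Gg_\alpha$.
As $\alpha(h_x)<0$, we also have $(N\alpha+\eta)(h_x)<0$ for large $N$, so $N\alpha+\eta$ is linked with $\alpha$.
Writing $N\alpha+\eta=\alpha+((N-1)\alpha+\eta)$ and using Lemma \ref{lem:linked}, we see that the set
\[
\Sigma=\{N\alpha+\alpha_i-\alpha_{i'},\;N\alpha-\alpha_i+\alpha_{i'}\}
\]
satisfies the hypothesis of Theorem \ref{thm:free} for large $N$.
The part of bidegree $(3,3)$ of the free Lie algebra on two generators has dimension $3$.
Therefore $m_{6N\alpha}\geq3$.

(iii) By Lemma \ref{lem:linked} the root $\alpha+\beta$ is linked with itself, so it is not null.
If $\alpha$ and $\beta$ are proportional, equality holds because $\psi$ is homogeneous.
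Otherwise put $k=n\Ht\beta$ and $l=n\Ht\alpha$ for $n\geq1$.
The roots $k\alpha$ and $l\beta$ are distinct and have the same height, and Theorem \ref{thm:free} applies to $\Sigma=\{k\alpha,l\beta\}$.
For $x_1,\dots,x_l\in\Gg_{k\alpha}$ and $y_1,\dots,y_k\in\Gg_{l\beta}$ consider the Lie element
\[
(\ad x_1)\cdots(\ad x_{l-1})(\ad y_k)\cdots(\ad y_1)x_l
\]
of the tensor algebra of $\Gg_{k\alpha}\oplus\Gg_{l\beta}$.
Its weight is $kl(\alpha+\beta)$, and its component in $\Gg_{k\alpha}^{\otimes l}\otimes\Gg_{l\beta}^{\otimes k}$ is $(-1)^kx_1\cdots x_ly_1\cdots y_k$.
Hence $m_{kl(\alpha+\beta)}\geq m_{k\alpha}^l\,m_{l\beta}^k$, and (ii) gives
\[
\psi(\alpha+\beta)\geq\frac1k\log m_{k\alpha}+\frac1l\log m_{l\beta}.
\]
Now let $n\to\infty$.
\end{proof}

For symmetrizable $\Gg$ the function $\psi$ goes back to Kac and Peterson \cite{KP}, and a lower bound of the kind in (i) is given in \cite{M}.

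Corollary \ref{cor:structure} (iii) might suggest that the condition $\alpha-\beta\notin\Delta$ is only needed to single out free generators, and that $\Gn_\im$ itself is free when all positive imaginary roots are linked.
The denominator formula shows that this fails already in rank two.

\begin{theorem}
\label{thm:notfree}
Let $I=\{1,2\}$ and $a_{12}a_{21}>4$.
Then $\Gn_\im$ is not a free Lie algebra.
\end{theorem}
\begin{proof}
Here $A$ is symmetrizable, and $\Gh_\BR^*$ is a plane with a $W$-invariant form of signature $(1,1)$.
The element $\tau=s_1s_2$ has eigenvalues $\theta$, $\theta^{-1}$ with $\theta>1$.
Its eigenlines are the two isotropic lines, and they are exchanged by $s_1$.
Choose eigenvectors $\xi_\pm$ with positive coordinates in the basis $\alpha_1,\alpha_2$ such that $\tau\xi_\pm=\theta^{\pm1}\xi_\pm$ and $s_1\xi_+=\xi_-$.
Define $\rho$ by $\rho(h_1)=\rho(h_2)=1$.
The vector
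\[
-\rho=\frac{(2-a_{12})\alpha_1+(2-a_{21})\alpha_2}{a_{12}a_{21}-4}
\]
has positive coordinates, and hence negative norm, as $(\rho,\alpha_i)>0$.
So $-\rho=p\xi_++q\xi_-$ with $p,q>0$.
The stabilizer of $\rho$ in $W$ is trivial, and therefore $q/p\notin\theta^\BZ$.
Choose $h\in\Gh_\BR$ with $\alpha_1(h),\alpha_2(h)>0$ such that the positive numbers $X=\xi_+(h)$ and $Y=\xi_-(h)$ satisfy $X/Y\notin\theta^\BZ$.
For $t>0$ put
\[
N(t)=\sum_{w\in W}\sgn(w)e^{t(w\rho)(h)}=\sum_{n\in\BZ}\bigl(e^{-tl_n}-e^{-tl'_n}\bigr),
\]
where
\[
l_n=pX\theta^n+qY\theta^{-n},\qquad l'_n=qX\theta^n+pY\theta^{-n}.
\]

Suppose that $\Gn_\im$ is free.
Then its homology vanishes in degrees greater than one.
Let $g_\beta$ be the dimension of the part of weight $\beta$ of $\Gn_\im/[\Gn_\im,\Gn_\im]$.
We have $\sum_\beta g_\beta\geq2$, since $\dim\Gn_\im>1$.
By the Euler-Poincar\'e principle and the denominator formula (see \cite[Section 10.4]{K}),
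\[
1-\sum_\beta g_\beta e^{-\beta}
=\prod_{\alpha\in\Delta^+_\im}(1-e^{-\alpha})^{m_\alpha}
=\frac{\sum_{w\in W}\sgn(w)e^{w\rho-\rho}}{\prod_{\alpha\in\Delta^+\setminus\Delta^+_\im}(1-e^{-\alpha})}
\]
as formal series.
Substitute $e^{-t\beta(h)}$ for $e^{-\beta}$.
Since $\sum_{\beta\in Q^+}e^{-t\beta(h)}$ is finite, the numerator and the inverse of the denominator on the right become absolutely convergent series, the latter with positive sum.
So the left side converges as well, and it is negative for small $t$.
Thus there is $t_0>0$ such that
\begin{equation}
\label{eq:neg}
N(t)<0\qquad(0<t<t_0).
\end{equation}

For ${\rm Re}\,\zeta>0$ we have
\[
\int_0^\infty N(t)t^{\zeta-1}dt=\Gamma(\zeta)Z(\zeta),\qquad
Z(\zeta)=\sum_{n\in\BZ}\bigl(l_n^{-\zeta}-(l'_n)^{-\zeta}\bigr).
\]
In $l_n$ and $l_n'$ keep only the first term if $n\geq0$, and only the second if $n<0$.
This changes $l_n^{-\zeta}$ and $(l_n')^{-\zeta}$ by factors $1+O(|\zeta|\theta^{-2|n|})$, locally uniformly in $\zeta$.
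Summing the resulting geometric series we find
\[
Z(\zeta)=\frac{(p^{-\zeta}-q^{-\zeta})\bigl(X^{-\zeta}-(\theta Y)^{-\zeta}\bigr)}{1-\theta^{-\zeta}}+R(\zeta),
\]
where $R$ is holomorphic for ${\rm Re}\,\zeta>-2$ and $R(0)=0$.
Hence $\Gamma(\zeta)Z(\zeta)$ is holomorphic at $0$.
It has a pole at $\zeta_0=2\pi\sqrt{-1}/\log\theta$, because neither $q/p$ nor $X/Y$ lies in $\theta^\BZ$.
The function $G(\zeta)=\int_0^{t_0}N(t)t^{\zeta-1}dt$ differs from $\Gamma(\zeta)Z(\zeta)$ by an entire function, since $N(t)$ decays exponentially as $t\to\infty$.
So, as $\varepsilon$ decreases to $0$, $G(\varepsilon)$ remains bounded while $|G(\varepsilon+\zeta_0)|$ tends to infinity.
But \eqref{eq:neg} implies $|G(\varepsilon+\zeta_0)|\leq|G(\varepsilon)|$.
This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{9}
\bibitem{CSY}
H.~Chen, Y.~Su and Y.~Yang,
Generators and defining relations for nonsymmetrizable Kac-Moody algebras,
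arXiv:2612.20953.
\bibitem{J}
E.~Jurisich,
Generalized Kac-Moody Lie algebras, free Lie algebras and the structure of the Monster Lie algebra,
J. Pure Appl. Algebra {\bf 126} (1998), 233--266.
\bibitem{K}
V.~G.~Kac,
Infinite dimensional Lie algebras, third edition,
Cambridge University Press, Cambridge, 1990.
\bibitem{KP}
V.~G.~Kac and D.~H.~Peterson,
Infinite-dimensional Lie algebras, theta functions and modular forms,
Adv. in Math. {\bf 53} (1984), 125--264.
\bibitem{M}
T.~Marquis,
On the structure of Kac-Moody algebras,
Canad. J. Math. {\bf 73} (2021), 1124--1152; arXiv:1810.05562.
\end{thebibliography}

\end{document}
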